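\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\norma{\|\cdot\|}

\begin{document}

\begin{frontmatter}

\title{Two chords and a local form of Tingley's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cabello S\'anchez: an isometry from the
unit sphere of a strictly convex space onto the sphere of an equivalent norm
fixes every point as soon as it fixes a nonempty relatively open set. The proof
applies the triangle inequality to two chords through a common point, and it
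does not use surjectivity.

We deduce, in any dimension, that an onto isometry between spheres of strictly
convex spaces which agrees with a linear map on such a set agrees with it
everywhere.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Onto isometries between real normed spaces are affine by the Mazur--Ulam
Theorem~\cite{MazurUlam}, and Mankiewicz~\cite{Mankiewicz} proved the same for
convex bodies. The corresponding question for spheres is due to
Tingley~\cite{Tingley}:

\begin{question}\label{qt}
Does every onto isometry $\tau:S_X\to S_Y$ between the unit spheres of two
normed spaces extend to a linear isometry?
\end{question}

Cabello S\'anchez showed that, for strictly convex spaces, it is enough to
control $\tau$ on a small piece of the sphere. His main result reads as follows.

\begin{theorem}[Cabello S\'anchez, {\cite[Theorem 3.11]{Cabello}}]\label{CS}
Consider two equivalent norms $\norma$ and $\norma'$ on a space $X$, the first
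of them strictly convex, with unit spheres $S_X$ and $S_X'$. If an onto
isometry $\tau:S_X\to S_X'$ fixes each point of a nonempty relatively open
subset of $S_X$, then it fixes each point of $S_X$, and the two norms coincide.
\end{theorem}

Question~\ref{qt} has since been answered in the affirmative, by
Banakh~\cite{Banakh} in dimension two and, in recent preprints, by Nakamura and
Tanaka~\cite{NT} in finite dimension and by OpenAI~\cite{OpenAI} for all Banach
spaces. The last result implies Theorem~\ref{CS} after passing to completions,
but its proof needs an ultrapower, Darbo's fixed point theorem and a series of
estimates on supporting functionals.

The proof in~\cite{Cabello} is much more direct. It shows that the set of fixed
points is closed and open, and it starts from the observation that the two norms
agree on the chords joining fixed points. We keep both ideas. Most of the work
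there lies in \cite[Proposition 3.9]{Cabello}, which says that points are locally
determined by their distances to an open piece of the sphere. That proposition is
argued by contradiction, with a sequence of bisectors, a radial projection, the
central symmetry of each bisector and the interior of its convex hull. A draft by
Ma~\cite{Ma} follows the same scheme for certain three-dimensional spaces, not
necessarily strictly convex, using invariance of domain and derivatives of the
norm.

Our proof does without that proposition. Let $p$ be the midpoint of a chord that
joins a fixed point $e$ to an interior point of the fixed set. If $x$ is near $e$,
the rays from $x$ and from $\tau(x)$ through $p$ both leave the ball at fixed
points. The first ray shows that $x$ is no farther from $p$ than $\tau(x)$ is,
and the second one shows the reverse. So the triangle inequality is an equality,
and this forces $\tau(x)=x$. The only preparation is a lemma on rays, which
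follows from the intermediate value theorem.

Using the equality case of the triangle inequality for crossing segments is a
classical device in the study of bisectors, see, e.g., \cite[Section 2]{JS}.
Chords through an interior point are also compared by the triangle inequality
in \cite[Section 4]{OpenAI}, where the point is one at which the radial extension
of $\tau$ has maximal distance error.

\subsection{Notations}

All spaces are real, and need not be complete. We write $B_X$ for the closed
unit ball of $(X,\norma)$. An isometry is a map that preserves distances; it is
onto only when we say so. We use strict convexity in its two usual equivalent
forms:
\begin{itemize}
\item A point lying strictly between two distinct points of $B_X$ has norm less
than $1$.
\item If $y,z\neq0$ and $\|y+z\|=\|y\|+\|z\|$, then $z$ is a positive multiple
of $y$.
\end{itemize}

\subsection{Plan of the paper}

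Section 2 contains the lemma on rays. In Section 3 we prove Theorem~\ref{CS} and
its consequence for linear maps. Section 4 comments on the hypotheses. None of
the proofs relies on the results quoted above.

\section{A general result}

A ray that starts in the ball and leaves it through an open piece of the sphere
still does so after a small change of direction:

\begin{lemma}\label{rays}
Let $X$ be strictly convex, $U\subset S_X$ relatively open and
$c\in B_X\setminus U$. Then
$$C(c,U)=\{z\in X: c+tz\in U\text{ for some }t>0\}$$
is an open subset of $X\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $v=c+tz\in U$ with $t>0$. Then $z\neq0$, because $c\notin U$. Take an open
ball $W$ centred at $v$ with $W\cap S_X\subset U$, and numbers $0<r<t<R$ such that
$c+rz$ and $c+Rz$ lie in $W$. We have
$$\|c+rz\|<1<\|c+Rz\|.$$
Indeed, $c+rz$ lies strictly between $c$ and $v$, and if the second inequality
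failed, then $v$ would lie strictly between two points of $B_X$.

For every $y$ close enough to $z$, the points $c+ry$ and $c+Ry$ still lie in $W$
and satisfy the same inequalities. The segment joining them therefore meets
$S_X$, and it does so inside $W$. Hence $y\in C(c,U)$.
\end{proof}

\section{The main results}

The following is Theorem~\ref{CS} without the assumption that $\tau$ is onto.

\begin{theorem}\label{main}
Let $(X,\norma)$ be strictly convex, let $\norma'$ be an equivalent norm with
unit sphere $S_X'$, and let $\tau:S_X\to S_X'$ satisfy
$$\|\tau(x)-\tau(y)\|'=\|x-y\|\qquad(x,y\in S_X).$$
If $F=\{x\in S_X:\tau(x)=x\}$ has nonempty interior in $S_X$, then $F=S_X$ and
$\norma'=\norma$.
\end{theorem}

\begin{proof}
It suffices to prove that $F=S_X$, for then $S_X\subset S_X'$ and the norms agree
by homogeneity. If $\dim X=1$, both spheres consist of a fixed point and its
opposite, and we are done because $\tau$ is injective. Otherwise $S_X$ is
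connected and has no isolated points. The norms being equivalent, $\tau$ is
continuous for $\norma$ and $F$ is closed. So we only have to show that $F$ is
open in $S_X$.

Fix $e\in F$ and let $U$ be the interior of $F\setminus\{e\}$ in $S_X$. Choose
$v\in U$ and put $p=(e+v)/2$, so that $\|p\|<1$. Since $v=e+2(p-e)=p+(p-e)$,
Lemma~\ref{rays} shows that
$$C=C(e,U)\cap C(p,U)$$
is an open neighbourhood of $p-e$ that does not contain $0$. Each $z\in C$ is a
multiple of the difference of two fixed points, so
\begin{equation}\label{agree}
\|z\|'=\|z\|\qquad(z\in C).
\end{equation}

For every $x\in S_X$ close enough to $e$, both
$$a=p-x\qquad\text{and}\qquad b=p-\tau(x)$$
belong to $C$. Hence there are $s,t>0$ such that $u=p+sa$ and $w=p+tb$ are fixed
points. By~\eqref{agree} and the triangle inequality,
\begin{align*}
s\|a\|+\|a\|&=\|u-x\|=\|u-\tau(x)\|'=\|sa+b\|'\leq s\|a\|+\|b\|,\\
t\|b\|+\|b\|&=\|w-\tau(x)\|'=\|w-x\|=\|tb+a\|\leq t\|b\|+\|a\|.
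\end{align*}
Thus $\|a\|=\|b\|$, and the second line gives $\|tb+a\|=\|tb\|+\|a\|$. By strict
convexity $a$ is a positive multiple of $b$. So $a=b$, that is, $\tau(x)=x$.
\end{proof}

For finite dimensional strictly convex spaces, the next result is
\cite[Theorem 3.12]{Cabello}.

\begin{coro}\label{linear}
Let $X$ be strictly convex, $Y$ a normed space and $\tau:S_X\to S_Y$ an onto
isometry. If a linear map $T:X\to Y$ agrees with $\tau$ on a nonempty relatively
open set $U\subset S_X$, then $T$ is an onto isometry that extends $\tau$.
\end{coro}

\begin{proof}
As $\tau$ is a homeomorphism, $\tau(U)$ is relatively open in $S_Y$. So $T$
restricts to a norm preserving bijection between the open sets
$$\{tu:t>0,\ u\in U\}\subset X\qquad\text{and}\qquad
\{t\tau(u):t>0,\ u\in U\}\subset Y.$$
A linear map that takes a nonempty open set bijectively onto an open set is
bijective. Moreover, each of $T$ and $T^{-1}$ is bounded on some ball, hence
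continuous. Therefore $\|x\|'=\|Tx\|_Y$ is an equivalent norm on $X$, and
Theorem~\ref{main} applies to $T^{-1}\circ\tau$.
\end{proof}

\section{Final example and remarks}

Surjectivity plays no role in Theorem~\ref{main}, but it cannot be removed from
Corollary~\ref{linear}. The standard graph construction of nonlinear isometric
embeddings shows this; a variant of it appears in \cite[Section 4]{Cabello}.

\begin{example}
Let $X$ be the Euclidean plane and $Y=X\oplus_\infty\R$. For $x=(x_1,x_2)\in S_X$
put $\tau(x)=(x,\max\{x_1,0\})$. The last coordinate is $1$-Lipschitz and takes
values in $[0,1]$, so $\tau$ is an isometry from $S_X$ into $S_Y$. It agrees with
the linear map $x\mapsto(x,0)$ where $x_1<0$, but not where $x_1>0$.
\end{example}

\begin{remark}
The proof that $F=S_X$ in dimension at least two uses neither the symmetry of
$B_X$ nor the fact that $\tau$ takes values in a sphere. So let $X$ be strictly
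convex with $\dim X\geq2$, let $\norma'$ be an equivalent norm, and let
$K\subset X$ be a closed bounded convex set with nonempty interior whose boundary
contains no segment. Then every isometry $\partial K\to(X,\norma')$ that fixes
each point of a nonempty relatively open set fixes each point of $\partial K$.
One only has to replace $B_X$ and $S_X$ by $K$ and $\partial K$, and the
conditions ``norm less than $1$'' and ``norm greater than $1$'' by ``interior to
$K$'' and ``outside $K$''.
\end{remark}

\begin{remark}
For planes that are not strictly convex, the analogue of Corollary~\ref{linear}
is a separate result, \cite[Theorem 3.7]{Cabello}. Our argument does not cover
it, since the last step of the proof of Theorem~\ref{main} needs strict convexity.
\end{remark}

\end{document}
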